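# Forbidden induced pairs for perfectness and ω-colourability of graphs with a large clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pairs $\{X,Y\}$ for which every connected $\{X,Y\}$-free graph of sufficiently large clique number is $\omega$-colourable, and the pairs for which every such graph is perfect. We do the same without connectivity, where one family of pairs is described in terms of the triangle-free case of the Gyárfás–Sumner conjecture. The central case solves a problem of Ju and Huang: for every $n\ge4$, the $\{H,K_n-e\}$-free graphs satisfy $\chi\le\max\{c,\omega\}$ for some constant $c$ if and only if $H$ is a linear forest whose components have at most eight vertices. We also show that $\chi-\omega$ is bounded for $\{P_t,K_n-e\}$-free graphs, for all $t$ and $n$, which answers a question of Lan and Wang.

## 1. Introduction

A graph is *$\omega$-colourable* if its chromatic number $\chi$ equals its clique number $\omega$, and *perfect* if all its induced subgraphs are $\omega$-colourable. Chudnovsky, Kabela, Li and Vrána [3] characterised the pairs of forbidden induced subgraphs that force these properties with finitely many exceptions. Their key colouring lemma [3, Lemma 20] has a different form: $\{kK_1\cup K_2,K_n-e\}$-free graphs are $\omega$-colourable once their *clique number* is large. This suggests asking for the characterisations in which the exceptions have bounded clique number, rather than bounded order.

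Ju and Huang [9] studied a closely related notion. They call a class *near optimal colourable* if its graphs satisfy $\chi\le\max\{c,\omega\}$ for a constant $c$. They classified the forbidden pairs with this property, apart from instances of the Gyárfás–Sumner conjecture and the pairs $\{H,K_n-e\}$ with $H$ a forest. They posed the latter case as a problem.

For this problem, the answer is negative if $H$ contains $K_{1,3}$ [10]. It is positive for all $n$ if $H$ is an induced subgraph of $kK_1\cup K_2$ [3, 10], of $P_5$ or $K_2\cup P_3$ [10], of $K_1\cup P_5$ [17], or of $K_2\cup P_4$ [16]. For $n=4$, further cases are known, including $H=P_6$ [7] (see also [1]). To our knowledge, no linear forest was known to fail.

For long paths, the known bounds on $\chi$ are linear in $\omega$ [11, 14]. Lan and Wang [12] recently proved that $\chi\le\omega+3$ for $\{P_7,K_4-e\}$-free graphs. They asked whether an additive bound holds for every longer path.

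We give the characterisations for large clique number in Theorem 1. We solve the problem of Ju and Huang in Theorem 2, and we answer the question of Lan and Wang in Theorem 3.

Section 2 fixes notation, Section 3 states the results, and Section 4 comments on them. Section 5 contains the structural lemmas. Sections 6 and 7 show perfectness and $\omega$-colourability, and Section 8 excludes all other pairs. The proofs are assembled in Section 9.

## 2. Notation

We write $H\sqsubseteq G$ if $H$ is isomorphic to an induced subgraph of $G$, and we then say that $G$ *contains* $H$. The disjoint union and the join are denoted by $\cup$ and $\vee$. A *linear forest* is a disjoint union of paths.

We let $K_n^-=K_n-e$ and $D=K_4^-$. **Whenever $K_n^-$ is forbidden, we put $s=n-3$.** For $j\ge2$, the graph $L_{j,\ell}$ is obtained from $K_j$ by attaching, at one vertex, a pendant path with $\ell$ new vertices. Thus $L_{2,\ell}=P_{\ell+2}$, and $L_{3,1}$ is the paw $Z_1$.

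A vertex is *complete* to a set if it is adjacent to all its members. Two disjoint sets are *anticomplete* if no edge joins them. A *cluster set* is a set of vertices inducing a disjoint union of complete graphs, and the vertex sets of these complete graphs are its *clusters*.

## 3. Main results

**Definition 1.** A pair of graphs is *trivial* if one member is complete or is an induced subgraph of $P_4$. Each of the collections $\mathcal P^*,\mathcal P_c^*,\Omega^*,\Omega_c^*$ consists of the trivial pairs and of the pairs $\{X,Y\}$ such that $Y$ labels a row of the table and $X$ is an induced subgraph of a graph in the corresponding entry.

| $Y$ | $\mathcal P^*$ | $\mathcal P_c^*$ | $\Omega^*$ | $\Omega_c^*$ |
|---|---|---|---|---|
| $Z_1$ | $K_j\cup P_4$ | any graph | $K_j\cup T$ | any graph |
| $D$ | $K_j\cup P_3$ | $K_j\cup P_3$; $L_{j,2}$; $L_{j,1}\cup K_1$ | $K_j\cup mP_8$ | $L_{j,6}\cup mP_8$ |
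| $K_n^-$, $n\ge5$ | $K_j\cup P_3$ | $K_j\cup P_3$; $L_{j,1}$ | $K_j\cup mP_8$ | $K_j\cup mP_8$; $L_{j,1}$ |
| $K_i\vee(K_1\cup K_2)$, $i\ge2$ | $K_j\cup K_2$ | $K_j\cup K_2$; $L_{j,1}$ | $K_j\cup K_2$ | $K_j\cup K_2$; $L_{j,1}$ |
| $K_1\vee P_4$ | $K_j\cup K_1$ | $L_{j,1}$ | $K_j\cup K_2$ | $L_{j,2}$ |
| $K_i\vee P_4$, $i\ge2$ | $K_j\cup K_1$ | $L_{j,1}$ | $K_j\cup K_2$ | $K_j\cup K_2$; $L_{j,1}$ |

Here $j\ge2$ and $m\ge1$ are arbitrary, and $T$ is any forest for which the $\{T,K_3\}$-free graphs have bounded chromatic number.

**Theorem 1.** *Let $\mathcal X$ be a pair of graphs.*

1. *All $\mathcal X$-free graphs of sufficiently large clique number are perfect if and only if $\mathcal X\in\mathcal P^*$.*
2. *All connected such graphs are perfect if and only if $\mathcal X\in\mathcal P_c^*$.*
3. *All $\mathcal X$-free graphs of sufficiently large clique number are $\omega$-colourable if and only if $\mathcal X\in\Omega^*$.*
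4. *All connected such graphs are $\omega$-colourable if and only if $\mathcal X\in\Omega_c^*$.*

**Theorem 2.** *Let $n\ge4$ and let $H$ be a graph. There is a constant $c$ such that every $\{H,K_n^-\}$-free graph $G$ satisfies $\chi(G)\le\max\{c,\omega(G)\}$ if and only if $H$ is a linear forest whose components have at most eight vertices.*

**Theorem 3.** *For all $t\ge2$ and $n\ge4$, there is a constant $c$ such that every $\{P_t,K_n^-\}$-free graph $G$ satisfies $\chi(G)\le\omega(G)+c$. On the other hand, for all $a\ge1$ and $N\ge2$, there is a connected $\{P_{3^{a+1}},D\}$-free graph with $\omega=N$ and $\chi\ge N+a$.*

## 4. Additional commentary on the main results

A finite set of exceptions has bounded clique number. Hence the collections that [3, Theorem 3] gives for all graphs and for connected graphs are contained in ours. For $\omega$-colourability the enlargement is substantial: the graph $kK_1\cup K_2$ of [3, Lemma 20] is replaced by $K_j\cup mP_8$, and this is best possible. We do not treat the constraint on independence considered in [3], and we do not optimise constants.

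The entry $K_j\cup T$ is the only one that is not explicit. The triangle-free case of the Gyárfás–Sumner conjecture says precisely that every forest $T$ qualifies. Similarly, by Theorem 2 and [9], every pair whose near optimal colourability remains undecided is an instance of that conjecture.

Theorem 2 also has an algorithmic use, of the kind proposed in [9]. For fixed $n$, the clique number of a $K_n^-$-free graph can be computed in polynomial time, by Observation 5 below. For every fixed $k$ and $r$, $k$-colourability is decidable in polynomial time for $(rK_1\cup P_5)$-free graphs [5] and for $rP_3$-free graphs [2]. Thus the chromatic number can be computed in polynomial time for $\{rK_1\cup P_5,K_n^-\}$-free graphs and for $\{rP_3,K_n^-\}$-free graphs.

## 5. Structure given by forbidden subgraphs

In this section we split a graph into boundedly many cluster sets. We then show that, apart from edges between a few marked vertices of each cluster, the clusters are sparsely joined. We first recall four classical results.

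**Theorem 4.**

1. *Every $P_4$-free graph is perfect* [15].
2. *A graph is perfect if and only if it contains no odd hole and no odd antihole, that is, no odd cycle of length at least five and no complement of one* [4].
3. *Every connected $Z_1$-free graph is $K_3$-free or complete multipartite* [13].
4. *There are graphs whose girth and chromatic number are both arbitrarily large* [6].

The next observation is immediate, and we use it without further reference.

**Observation 5.** *In a $K_n^-$-free graph, the common neighbourhood of two non-adjacent vertices has no clique of size $s+1$. Hence a vertex outside a maximal clique has at most $s$ neighbours in it, and two distinct maximal cliques share at most $s$ vertices.*

The following lemma is a form of the path argument of Gyárfás [8].

**Lemma 6.** *Let $G$ be connected, and let $v$ be a vertex such that every induced path starting at $v$ has at most $p$ vertices. Then there is a family of triples $(u,R,U)$, with $u\in V(G)$ and $R\subseteq U\cap N[u]$, arranged in at most $p$ levels, such that:*

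1. *the sets $U$ on one level are pairwise disjoint and anticomplete;*
2. *the sets $R$ partition $V(G)$, and $u\in R$ only if $u=v$;*
3. *for every edge, some triple has one end of the edge in $R$ and the other in $U$.*

*Proof.* The first level consists of $(v,N[v],V(G))$. Given a triple $(u,R,U)$ and a component $U'$ of $G[U\setminus R]$, choose $u'\in R$ with a neighbour in $U'$, and put $(u',N(u')\cap U',U')$ on the next level.

The vertex $u'$ is adjacent to $u$, whereas $U'$ is anticomplete to $u$. Hence the first entries along a chain of triples form an induced path starting at $v$, and there are at most $p$ levels. Items (1) and (2) follow from the construction. For (3), take the deepest triple whose set $U$ contains both ends of the edge. ∎

**Lemma 7.** *Let $G$ be $\{K_n^-,L_{j,t}\}$-free, and let $v$ lie in a clique of size at least $st+j$. Then every induced path starting at $v$ has at most $t+1$ vertices.*

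*Proof.* Extend the clique to a maximal clique $Q$, and suppose that an induced path on $t+2$ vertices starts at $v$. Only its first two vertices can lie in $Q$. Let $z$ be its last vertex in $Q$. The $t$ vertices following $z$ have at most $st$ neighbours in $Q$ in total, so $j-1$ vertices of $Q\setminus\{z\}$ are anticomplete to them. This gives $L_{j,t}$, a contradiction. ∎

**Lemma 8.** *Let $t\ge2$.*

1. *For $n\ge3$, the vertex set of a $\{P_t,K_n^-\}$-free graph can be partitioned into at most $t^{n-3}$ cluster sets.*
2. *The vertex set of a connected $\{L_{j,t},D\}$-free graph with $\omega\ge t+j$ can be partitioned into at most $t+2$ cluster sets.*

*Proof.* We prove (1) by induction on $n$. The case $n=3$ holds since $K_3^-=P_3$. For $n\ge4$, we may assume that the graph is connected, and we apply Lemma 6 with $p=t-1$. Each set $R\setminus\{v\}$ lies in the neighbourhood of a vertex, so it induces a $K_{n-1}^-$-free graph. The sets on one level are anticomplete, so $(t-1)t^{n-4}+1\le t^{n-3}$ cluster sets suffice.

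For (2), we argue in the same way with $v$ in a maximum clique and $p=t+1$, using Lemma 7. ∎

**Definition 2.** Let $A,B$ be disjoint cluster sets. A *$c$-scheme* for $(A,B)$ consists of

- a set of *marked* vertices, at most $c$ in each cluster, and
- a digraph on the clusters of $A$ and $B$, with all out-degrees at most $c$,

such that every $A$–$B$ edge has both ends marked or joins two clusters between which there is an arc. In a *weak $c$-scheme*, "both ends" is replaced by "at least one end".

A *subpair* of $(A,B)$ is a pair $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$. Its clusters are the non-empty intersections with the original clusters. We shall use the following simple facts, the first two of which also hold for weak schemes.

- **(S1)** A $c$-scheme restricts to a $c$-scheme for every subpair.
- **(S2)** If some subpairs cover all $A$–$B$ edges, then the union of their schemes is a scheme for $(A,B)$. The bounds for a cluster add up over the subpairs that it meets.
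- **(S3)** There is a $c$-scheme if one side has at most $c$ clusters, or if all clusters have size at most $c$. There is a weak $c$-scheme if all clusters on one side have size at most $c$.

For a vertex $u$ in a cluster $C$ of $B$, the *localisation* of $(A,B)$ at $u$ is the subpair $(A\cap N(u),B\setminus C)$. The localisation at a vertex of $A$ is defined symmetrically.

**Lemma 9.** *Let $G$ be $\{K_n^-,L_{j,t}\}$-free, and put $f(c)=\max\{st+j,(t+1)(c+1)\}$. If every localisation of $(A,B)$ has a $c$-scheme, then $(A,B)$ has an $f(c)$-scheme. The same holds for weak schemes.*

*Proof.* We treat each component of $G[A\cup B]$ separately. If all its clusters have fewer than $st+j$ vertices, we use (S3). Otherwise, Lemma 7 allows us to apply Lemma 6 to the component with $p=t+1$.

Consider a triple $(u,R,U)$, where, say, $u$ lies in a cluster $C$ of $B$. Then $R\cap B\subseteq C$. Hence every $A$–$B$ edge with one end in $R$ and the other in $U$ is covered by one of the subpairs
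$$(A\cap U,\;C\cap U)\qquad\text{and}\qquad(A\cap R,\;(B\cap U)\setminus C).$$
The first has a $1$-scheme by (S3). The second is a subpair of the localisation at $u$, so it has a (weak) $c$-scheme. A cluster meets at most one set $U$ on each level, and (S2) completes the proof. ∎

We shall localise repeatedly. If two of the localisations are at vertices on the same side, then these two vertices are distinct and non-adjacent. What remains of the other side lies in their common neighbourhood. Therefore:

> $(\ast)$ After two localisations at vertices on one side, all clusters on the other side have size at most $s$.

Among any three successive localisations, two are on the same side. So $(\ast)$, (S3) and three applications of Lemma 9 give the following.

**Corollary 10.** *In a $\{K_n^-,L_{j,t}\}$-free graph, every pair of disjoint cluster sets has a weak $f(f(f(s)))$-scheme.*

The next lemma is where the number eight enters.

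**Lemma 11.** *For all $n\ge4$, $j\ge2$ and $m\ge1$, there is $c$ such that, in a $\{K_n^-,L_{j,6}\cup mP_8\}$-free graph, every pair of disjoint cluster sets has a $c$-scheme.*

*Proof.* The graph is $L_{j,t}$-free for $t=9m+6$, so Lemma 9 applies. After three localisations, one side is a union of $s$ independent sets, by $(\ast)$. By Lemma 9 and (S2), it therefore suffices to treat pairs $(W,B)$ in which $W$ is independent.

Call $w\in W$ *thin* on a cluster $C$ of $B$ if it has at most $s$ neighbours in $C$. A vertex that is not thin on $C$ lies in every maximal clique containing $C$. Hence at most one vertex of $W$ is not thin on $C$.

Put $q=2(m+1)(j+2)$ and $k=2sq^2$. A *bush* consists of

- distinct clusters $C_0,C_1,\dots,C_k$ of $B$;
- distinct vertices $x_1,\dots,x_k\in C_0$ and, for each $a\in\{1,\dots,k\}$, distinct vertices $y_{a1},\dots,y_{ak}\in C_a$;
- vertices $w_{ab}\in W$ for $a,b\in\{1,\dots,k\}$, not necessarily distinct, such that $w_{ab}$ is adjacent to $x_a$ and $y_{ab}$ and is thin on $C_0$ and $C_a$.

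**Claim 11.1.** *There are no $m+1$ bushes with pairwise disjoint sets of clusters.*

*Proof of the Claim.* Suppose that there are. In each of them we select two *arms*, all independently at random. An arm is given by independent uniform indices $a,b_1,\dots,b_j\in\{1,\dots,k\}$, and it consists of $x_a$, $w=w_{ab_1}$ and $y_{ab_1},\dots,y_{ab_j}$. This makes $q$ selections of a vertex. The *bad events* are the following:

- the two arms of a bush have the same index $a$;
- two of the indices $b_1,\dots,b_j$ of an arm coincide;
- the vertex $w$ of an arm is adjacent to a selection $z\in B$ other than the selections $x_a$ and $y_{ab_1}$ of that arm.

Each event of the first two kinds has probability $1/k$. Consider one of the third kind. If $z$ belongs to the same arm as $w$, its probability is at most $s/k$, since $w$ is thin on $C_a$.

Otherwise $z$ is independent of $w$. Conditionally on its cluster $C$, the vertex $z$ is uniform among $k$ vertices of $C$. The vertex $w$ equals any given vertex with probability at most $s/k$, since $w$ is thin on $C_0$ and adjacent to $x_a$. So $w$ fails to be thin on $C$ with probability at most $s/k$. It follows that $w$ and $z$ are adjacent with probability at most $2s/k$.

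There are fewer than $q^2$ bad events, each of probability at most $1/q^2$, so some outcome avoids them all. In this outcome the selected vertices are distinct. (Two equal vertices $w$ would cause an event of the third kind.) Recall that $W$ is independent and that distinct clusters of $B$ are anticomplete. Hence the selections from different bushes are anticomplete. Moreover, the two arms of a bush induce two copies of $K_j$ joined by a path
$$y_{ab_1}\,w\,x_a\,x_{a'}\,w'\,y_{a'b'_1}.$$
This graph contains $L_{j,6}$, which contains $P_8$. We obtain $L_{j,6}\cup mP_8$, a contradiction. ◇

Take a maximal family of bushes with pairwise disjoint sets of clusters, and let $B_0$ be the union of these clusters. By the claim and (S3), the pair $(W,B_0)$ has an $m(k+1)$-scheme. No bush has all its clusters in $B_1=B\setminus B_0$.

Let $C,C'$ be distinct clusters of $B_1$, and let $x\in C$. We let $S(x,C')$ be the set of vertices of $C'$ having a neighbour in $W\cap N(x)$ that is thin on both $C$ and $C'$. Call $C'$ *rich* for $x$ if $|S(x,C')|\ge k$. Call $x$ *heavy* if at least $k$ clusters are rich for it.

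If some cluster had $k$ heavy vertices, we could greedily choose distinct rich clusters for them and obtain a bush. So the set $B_2$ of heavy vertices has fewer than $k$ vertices in each cluster, and $(W,B_2)$ has a $k$-scheme.

**Claim 11.2.** *If a vertex $x$ in a cluster $C$ of $B_1$ is not heavy, then $(W\cap N(x),B_1\setminus C)$ has a $k$-scheme.*

*Proof of the Claim.* Mark every vertex of $W\cap N(x)$, and send arcs from it to the clusters rich for $x$. In every other cluster $C'$, mark $S(x,C')$. Send arcs from $C'$ to the at most two vertices of $W\cap N(x)$ that fail to be thin on $C$ or on $C'$. Every edge not covered by an arc now has both ends marked. ◇

Finally, localise the pair $(W,B_1\setminus B_2)$ twice. If one of the two localisations is at a vertex of $B_1\setminus B_2$, the result has a $k$-scheme by Claim 11.2 and (S1). If both are at vertices of $W$, it has an $s$-scheme by $(\ast)$ and (S3). By Lemma 9, the pair $(W,B_1\setminus B_2)$ has an $f(f(k))$-scheme. Combining the schemes for $B_0$, $B_2$ and $B_1\setminus B_2$ proves the lemma. ∎

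## 6. Showing perfectness

In this section and the next, once a maximum clique $Q$ is fixed, we write $M(v)=Q\setminus N(v)$. In particular, $M(v)=\{v\}$ for $v\in Q$.

**Observation 12.** *Let $G$ be $(K_i\vee H)$-free, and let $Q$ be a maximum clique with $|Q|\ge h|V(H)|+i$. Then the vertices $v$ with $|M(v)|\le h$ induce an $H$-free graph.*

Indeed, any $|V(H)|$ such vertices have $i$ common neighbours in $Q$.

Item (3) of the next proposition was known for $j=2$; see [16, Theorem 4.1], where it is credited to Prashant, Francis and Francis Raj.

**Proposition 13.** *Let $i\ge1$, $j\ge2$ and $n\ge4$. A graph $G$ of sufficiently large clique number is perfect if one of the following holds.*

1. *$G$ is $\{K_j\cup K_1,K_i\vee P_4\}$-free, or connected and $\{L_{j,1},K_i\vee P_4\}$-free.*
2. *$G$ is $\{K_j\cup K_2,K_i\vee(K_1\cup K_2)\}$-free.*
3. *$G$ is $\{K_j\cup P_3,K_n^-\}$-free.*
4. *$G$ is $\{K_j\cup P_4,Z_1\}$-free, or connected and $Z_1$-free.*
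5. *$G$ is connected and $\{L_{j,2},D\}$-free.*
6. *$G$ is connected and $\{L_{j,1}\cup K_1,D\}$-free.*

*Proof.* Deleting an independent set from an odd hole or antihole leaves a graph containing $K_1\cup K_2$. By complementation, deleting a clique leaves a graph containing $P_3$. So, by Theorem 4(2), $G$ is perfect whenever it has an independent set $I$ with $G-I$ being $(K_1\cup K_2)$-free, or a clique $K$ with $G-K$ being $P_3$-free. Fix a maximum clique $Q$.

(1) We show that $|M(v)|<j$ for all $v$; then $G$ is $P_4$-free by Observation 12. In the first case this is immediate. In the second, it holds for every vertex with a neighbour in $Q$. A vertex at distance two from $Q$ would form $L_{j,1}$ with such a vertex and $j-1$ vertices of $Q$. So every vertex has a neighbour in $Q$.

(2) A vertex with at least $i$ neighbours in $Q$ has $|M(v)|\le1$. These vertices induce a $(K_1\cup K_2)$-free graph by Observation 12. The other vertices form an independent set, since $G$ is $(K_j\cup K_2)$-free.

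(3) Any three vertices outside $Q$ are anticomplete to $j$ vertices of $Q$. So $G-Q$ is $P_3$-free.

(4) By Theorem 4(3), the components containing a triangle are complete multipartite. Any other component is anticomplete to $Q$, and hence $P_4$-free. So $G$ is $P_4$-free.

(5) Every vertex outside $Q$ has at most one neighbour in $Q$. Two adjacent vertices outside $Q$ have the same neighbours in $Q$, since $G$ is $L_{j,2}$-free. So each component of $G-Q$ lies in the neighbourhood of a vertex, and $G-Q$ is $P_3$-free.

(6) This time, two *non-adjacent* vertices outside $Q$ have the same neighbours in $Q$. Partition $V(G)\setminus Q$ into classes according to the neighbourhood in $Q$. Distinct classes are complete to each other. By connectivity, every class lies in the neighbourhood of a vertex, and so is $P_3$-free.

Antiholes on at least seven vertices contain $D$, so we need only exclude an odd hole $C$. If $C$ has two vertices in $Q$, then the ends of the path $C-Q$ are non-adjacent and lie in different classes, a contradiction. Otherwise $C-Q$ has a connected complement, so it lies in one class. But it contains $P_3$, a contradiction. ∎

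## 7. Showing ω-colourability

We prove two propositions. The case $j=2$ of Proposition 15(1) is due to Ju and Huang [9].

**Proposition 14.** *For all $n\ge4$, $j\ge2$ and $m,r\ge1$, there is $c$ with the following property. If $G$ is $\{K_n^-,L_{j,6}\cup mP_8\}$-free and $V(G)$ can be partitioned into $r$ cluster sets, then $\chi(G)\le\max\{c,\omega(G)\}$.*

**Proposition 15.** *Let $i\ge1$ and $j\ge2$. A $(K_i\vee P_4)$-free graph $G$ of sufficiently large clique number is $\omega$-colourable if*

1. *$G$ is $(K_j\cup K_2)$-free, or*
2. *$i=1$ and $G$ is connected and $L_{j,2}$-free.*

Proposition 14 follows at once from Lemma 11 and the next lemma. The use of Hall's theorem in its proof follows [3, Lemma 20]. Disjoint palettes for independent sets are also used in [16, 17].

**Lemma 16.** *For all $n\ge4$ and $r,c\ge1$, there is $c^*$ with the following property. Let $G$ be $K_n^-$-free, and let $V(G)$ be partitioned into $r$ cluster sets, every two of which have a $c$-scheme. Then $\chi(G)\le\max\{c^*,\omega(G)\}$.*

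*Proof.* Put
$$b=r^2c+3rs,\qquad\delta=(r^2c+1)(b+1),\qquad d=8\delta(b+1),$$
$$c^*=\max\{rb(2\delta s+1),\;b+2ds\}.$$
Take the union of the schemes. Every cluster then has at most $rc$ marked vertices and out-degree at most $rc$.

Call a cluster *large* if it has more than $s$ vertices, and *small* otherwise. A large cluster lies in exactly one maximal clique. If a maximal clique $Q$ contains a large cluster, let the *bag* $B_Q$ be the union of the large clusters contained in $Q$. The clique $Q$ meets at most $r$ clusters, and it contains every cluster that it meets in more than $s$ vertices. Hence
$$|Q\setminus B_Q|\le rs.$$
The bags and the small clusters partition $V(G)$; we call them *parts*. The *body* of $Q$ is the set, possibly empty, of unmarked vertices of $B_Q$.

We remove the vertices of $G$ step by step. At the start, all maximal cliques with a bag are *active*, and all vertices outside the bodies are *special*. At any time, the *nodes* are the bodies of the active cliques and the individual special vertices not yet removed. Two nodes are *linked* if at least one of them is a body and an edge of $G$ joins them. We allow two kinds of step.

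- **(R1)** Remove a special vertex that lies in no active clique and is linked to at most $2\delta$ nodes.
- **(R2)** Choose an active clique $Q$ whose body is linked to at most $d$ nodes and has at most $2rs$ vertices lying in other active cliques. Declare these vertices special, remove the rest of the body as a *block*, and make $Q$ inactive.

At most $b$ vertices of any part ever become special. Likewise, at most $b$ vertices of $Q$ lie outside its body, or outside its block.

**Claim 16.1.** *As long as there is a node, some step is possible.*

*Proof of the Claim.* An edge witnessing a link has an unmarked end. So two linked nodes lie in the same part or in two parts joined by an arc. Every part contains at most $b+1$ nodes and sends arcs to at most $r^2c$ parts. Thus the number $\lambda$ of links is at most $\delta$ times the number of nodes.

Suppose that (R1) is impossible. Let $\beta$ be the number of active cliques, and let $\sigma$ be the number of remaining special vertices lying in no active clique. At most $b\beta$ other special vertices remain. No two special vertices are linked, so
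$$2\delta\sigma\le\lambda\le\delta\bigl(\sigma+(b+1)\beta\bigr).$$
It follows that $\sigma\le(b+1)\beta$. Hence $\beta>0$ and $\lambda\le2\delta(b+1)\beta$. Consequently, fewer than $\beta/2$ bodies are linked to more than $d$ nodes.

If a vertex of a body lies in another active clique $Q'$, it belongs to $Q'\setminus B_{Q'}$. There are at most $rs\beta$ such vertices, so fewer than $\beta/2$ bodies have more than $2rs$ of them. Therefore (R2) is possible. ◇

So the process removes all vertices. We colour them in the reverse order, using $\kappa=\max\{c^*,\omega(G)\}$ colours. Every cluster contains at most $b$ vertices that are ever special, so these vertices can be partitioned into $rb$ independent sets. We assign to these sets pairwise disjoint palettes of $2\delta s+1$ colours. A special vertex will always receive a colour from its palette. Blocks may use all the colours.

Consider a vertex $u$ removed by (R1). Its special neighbours use other palettes. Its other coloured neighbours lie in the bodies of at most $2\delta$ cliques that were active when $u$ was removed. None of these cliques contains $u$, so there are at most $2\delta s$ such neighbours. Some colour of the palette of $u$ is therefore available.

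Consider a block $K\subseteq Q$ removed by (R2). Let $\Gamma$ be the set of colours not yet used on $Q$. Then $|\Gamma|\ge\max\{|K|,2ds\}$. The coloured neighbours of $K$ outside $Q$ lie in at most $d$ nodes of that step, and each node is a clique. This has two consequences.

- A vertex of $K$ lies in no other clique active at that step, so it has at most $s$ neighbours in each of these nodes. It is thus denied at most $ds$ colours of $\Gamma$.
- A colour of $\Gamma$ appears on at most $d$ of these neighbours, each having at most $s$ neighbours in $Q$. It is thus denied to at most $ds$ vertices of $K$.

A non-empty subset of $K$ of size at most $ds$ therefore has at least $|\Gamma|-ds\ge ds$ available colours. For a larger subset, every colour of $\Gamma$ is available at one of its vertices. By Hall's theorem, the vertices of $K$ can be given distinct available colours. ∎

*Proof of Proposition 15.* Put $h=(i+1)(j+1)$, and let $Q$ be a maximum clique with $|Q|\ge4h+i$. Call a vertex $v$ *far* if $|M(v)|>h$. The other vertices, which include those of $Q$, induce a $P_4$-free graph by Observation 12. We colour them with $|Q|$ colours and name each colour after the vertex of $Q$ carrying it. Then every coloured vertex $u$ has a colour in $M(u)$. Far vertices will be coloured with this property as well.

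**Claim 15.1.** *Let $v$ be far, and let $U$ be a set of neighbours $u$ of $v$ with $|M(u)\cap M(v)|<j$. Then the sets $M(u)$, for $u\in U$, cover at most $ij$ vertices of $M(v)$.*

*Proof of the Claim.* Take a minimal subset $\{u_1,\dots,u_k\}$ of $U$ covering the same vertices of $M(v)$, and suppose that $k>i$. By minimality, for each $l$ there is $z_l\in M(v)\cap M(u_l)$ adjacent to all the other $u_{l'}$. In particular, $u_l\notin Q$. The vertices $u_1,\dots,u_{i+1}$ have a set $J$ of $i$ common neighbours in $M(v)$.

If two of them, $u_l$ and $u_{l'}$, were non-adjacent, then $u_lz_{l'}z_lu_{l'}$ would be an induced path complete to $J$. So they form a clique. For $x\in J$, the induced path $vu_1xz_1$ is then complete to $\{u_2,\dots,u_{i+1}\}$, a contradiction. ◇

Suppose that (1) holds, and let $v$ be far. Every neighbour $u$ of $v$ satisfies $|M(u)\cap M(v)|<j$. By the claim, some member of $M(v)$ lies in no $M(u)$ with $u\in N(v)$. We give $v$ this colour. Doing so for all far vertices yields a proper colouring.

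Suppose that (2) holds. If $uv$ is an edge outside $Q$ and $|M(u)\cap M(v)|\ge j$, then $M(u)=M(v)$, since $G$ is $L_{j,2}$-free. Fix a set $M$, and let $C$ be a component of the graph induced by the far vertices $v$ with $M(v)=M$. Let $U$ be the set of vertices outside $C$ with a neighbour in $C$. It is non-empty by connectivity, and every $u\in U$ satisfies $|M(u)\cap M|<j$.

Every $u\in U$ is complete to $C$. Otherwise $u$ is adjacent to exactly one end of some edge of $C$, and this edge forms $L_{j,2}$ with $u$ and $j-1$ neighbours of $u$ in $M$. It follows that $C$ is $P_4$-free, and hence perfect.

Let $M'=M\setminus\bigcup_{u\in U}M(u)$. We show that $\omega(C)\le|M'|$. If $M'=M$, this holds because $C$ is complete to $Q\setminus M$ and $Q$ is maximum. Otherwise some $u\in U$ has a non-neighbour $z\in M$, as well as a neighbour $x\in M$. A clique of size $j-1$ in $C$ would form $L_{j,2}$ with $u,x,z$. So $\omega(C)<j\le|M'|$, by the claim.

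We colour $C$ with colours from $M'$. Doing so for all such components yields a proper colouring. ∎

## 8. Discussing all remaining pairs

We begin with the construction that makes $P_9$ the threshold. It is in the spirit of Zykov's triangle-free graphs [18], but it reuses a single independent set at all levels, which keeps induced paths short.

**Lemma 17.** *Let $J$ be a connected $D$-free graph with $\chi(J)\ge k\ge2$, whose induced paths have at most $p$ vertices. Then there is a connected $D$-free graph $J^*$ with $\omega(J^*)=\omega(J)$ and $\chi(J^*)\ge k+1$, whose induced paths have at most $3p+2$ vertices.*

*Proof.* We define connected graphs $J_h$ with independent sets $W_h$. The graph $J_0$ is a single vertex, which forms $W_0$. To build $J_{h+1}$, take a copy of $J$, called the *top*. For each vertex $x$ of the top, take a separate copy of $J_h$ and make $x$ complete to its copy of $W_h$. Let $W_{h+1}$ be the union of the copies of $W_h$. We put $J^*=J_k$.

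The graph $J_h-W_h$ is a disjoint union of copies of $J$, and a vertex of $W_h$ has at most one neighbour in each. So no triangle meets $W_h$. Hence $J^*$ is $D$-free and $\omega(J^*)=\omega(J)$.

We show by induction that every $k$-colouring of $J_h$ uses at least $h+1$ colours on $W_h$. If at most $h+1$ colours appeared on $W_{h+1}$, then each copy of $W_h$ would use all of them. None of them could appear on the top, contrary to $\chi(J)\ge k$. Thus $J_k$ has no $k$-colouring.

Finally, consider an induced path in $J_{h+1}$. By induction, we may assume that it meets the top. Each copy of $J_h$ is attached at a single vertex $x$, so the path consists of a subpath in the top and at most two end segments. Such a segment starts at a vertex of the copy of $W_h$, and it contains no other vertex of that set, since they are all adjacent to $x$. The rest of the segment lies in one copy of $J$. The path therefore has at most $p+2(p+1)$ vertices. ∎

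Fix a pair $\{X,Y\}$ and a large odd integer $N$. Let $F$ be a connected graph with $\chi(F)>N$ and girth greater than $|V(X)|+|V(Y)|+5$. We use the following graphs.

- $G_1=\overline{C_{2N+1}}$.
- $G_2=K_N\vee C_5$.
- $G_3$ is obtained by identifying a vertex of $K_N$ with a vertex of $F$. It is $\{D,C_4,C_5\}$-free.
- $G_4=K_1\vee(K_{N-1}\cup F)$.
- $G_5$ is obtained from $C_5$ by blowing up two non-adjacent vertices into cliques of size $N$. It is $3K_1$-free, with $2N+3$ vertices and $\omega=N+1$.
- $G_6$ is the line graph of the graph obtained from $C_5$ by blowing up each vertex into an independent set of size $N$. The latter graph is triangle-free, $2N$-regular and of odd order. So $G_6$ is $\{K_{1,3},D\}$-free, with $\chi>\omega=2N$.
- $G_7=(K_N)^*$, given by Lemma 17 with $k=N$ and $p=2$. It is $\{P_9,D\}$-free.
- $G_8=K_N\cup F$.

All of them have $\chi>\omega\ge N$, and all but $G_8$ are connected. The graphs $G_1,G_2,G_5$ and the determination of $Y$ below follow Ju and Huang [9].

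**Proposition 18.** *If all $\{X,Y\}$-free graphs of sufficiently large clique number are $\omega$-colourable, then $\{X,Y\}\in\Omega^*$. If this holds for the connected ones, then $\{X,Y\}\in\Omega_c^*$.*

*Proof.* We may assume that the pair is non-trivial. Each of $G_1,\dots,G_7$ contains $X$ or $Y$, and under the first hypothesis so does $G_8$.

Suppose first that $Y=Z_1$. Only the first statement needs a proof. Since $X\sqsubseteq G_8$, we can write $X=K_j\cup T$, where $T$ is a forest and $K_j$ is a largest complete component of $X$ (absent if there is none). If $F'$ is $\{T,K_3\}$-free, then $K_N\cup F'$ is $\{X,Z_1\}$-free, so $\chi(F')\le N$. Hence the pair belongs to $\Omega^*$. From now on, neither member is $Z_1$.

**Claim 18.1.** *We may assume that $Y$ labels one of the last five rows of the table.*

*Proof of the Claim.* By considering $G_1$, we may assume that $\overline Y$ is a linear forest. Suppose that $Y$ contains $C_4$. Then $X$ is contained in both $G_2$ and $G_3$. So $X$ is $D$-free and $X=K_a\vee P$ for some $a\ge0$ and $P\sqsubseteq P_4$. If $a=1$, then $P$ is $P_3$-free, and if $a\ge2$, then $P$ is complete. In all cases $X$ is complete, or $Z_1$, or contained in $P_4$, a contradiction.

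Hence $\overline Y$ is $2K_2$-free. It consists of isolated vertices and one of $P_2,P_3,P_4$, and the claim follows. ◇

In particular, $Y$ contains $D$, so $X$ is contained in $G_3$, $G_6$ and $G_7$. Being a $K_{1,3}$-free induced subgraph of $G_3$ with fewer vertices than the girth of $F$, the graph $X$ has the form
$$X=H\qquad\text{or}\qquad X=L_{j,\ell}\cup H\quad(j\ge3,\ \ell\ge0),\tag{†}$$
where $H$ is a linear forest, possibly null. Since $X$ is $P_9$-free, we have $\ell\le6$ and $H\sqsubseteq mP_8$ for some $m$. We need two more facts.

(a) *If $Y$ is not of the form $K_n^-$, then $X$ is $3K_1$-free.* Indeed, $Y$ then contains $K_1\vee P_4$ or $K_2\vee(K_1\cup K_2)$, and $G_5$ contains neither. The first graph has no adjacent twins, so a copy of it would lie in a $C_5$. The second is a $K_4$ together with a vertex having exactly two neighbours in it, whereas every $K_4$ of $G_5$ has three vertices in one blown-up clique.

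(b) *If $Y$ is neither $D$ nor $K_1\vee P_4$, then $X\sqsubseteq G_4$.* Indeed, $Y$ then contains a $K_4$ together with a further vertex having two or three neighbours in it, and $G_4$ does not.

Suppose that $X=H$ or $\ell=0$. Then $X\sqsubseteq K_j\cup mP_8$ for some $j$, which settles the case $Y=K_n^-$. For the other rows, (a) gives $X\sqsubseteq K_j\cup K_2$ for some $j$, as required.

Suppose that $\ell\ge1$. Then $X$ is not contained in $G_8$, so only the second statement needs a proof. If $Y=D$, we are done. If $Y=K_1\vee P_4$, then (a) gives $X=L_{j,\ell}$ with $\ell\le2$. Otherwise, by (b), $X$ has a vertex adjacent to all the others, and so $X=L_{j,1}$. ∎

**Proposition 19.** *If all $\{X,Y\}$-free graphs of sufficiently large clique number are perfect, then $\{X,Y\}\in\mathcal P^*$. If this holds for the connected ones, then $\{X,Y\}\in\mathcal P_c^*$.*

*Proof.* We may assume that the pair is non-trivial. By Proposition 18, $Y$ labels a row, and $X$ is contained in a graph of the entry of $\Omega^*$ or $\Omega_c^*$, respectively. For $Y=K_i\vee(K_1\cup K_2)$ with $i\ge2$, there is nothing more to prove. For $Y=Z_1$, the first statement follows by considering $K_N\cup C_5$, and the second is vacuous.

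For the other rows, take a cycle $v_1\dots v_5$ and a disjoint clique $K$ of size $N$. We define three connected non-perfect graphs:

- in $E_1$, the clique $K$ is complete to $\{v_1,v_2,v_4\}$;
- in $E_2$, the clique $K$ is complete to $\{v_1,v_2\}$;
- in $E_3$, one vertex of $K$ is complete to $\{v_1,v_2,v_4\}$.

There are no other edges between $K$ and the cycle. One checks directly that $E_1$ is $\{2K_2,K_1\vee P_4\}$-free, $E_2$ is $D$-free, and $E_3$ is $\{P_5,D\}$-free.

Let $Y=K_i\vee P_4$. Then $X\sqsubseteq E_1$, so $X$ is $2K_2$-free. A $2K_2$-free induced subgraph of $K_j\cup K_2$ is contained in $P_4$ or $K_j\cup K_1$. A $2K_2$-free induced subgraph of $L_{j,2}$ is contained in $P_4$ or $L_{j+1,1}$. Both statements follow.

Let $Y=K_n^-$ with $n\ge4$. Then $X$ is contained in $E_2$ and $E_3$. A copy of $X$ in $E_2$ omits one of $v_1,v_2,v_3,v_5$. Indeed, by (†) and non-triviality it uses a vertex of $K$, and at most one vertex of a triangle of $X$ has neighbours outside its clique. So $X\sqsubseteq L_{j,3}$ for some $j$, and $X$ is $P_5$-free.

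It follows that the copy in $L_{j,3}$ omits the attachment vertex or a vertex of the pendant path. Hence $X$ is contained in $K_j\cup P_3$, $L_{j,2}$ or $L_{j,1}\cup K_1$. This settles the entry of $\mathcal P_c^*$ for $Y=D$.

In the remaining cases, $X\sqsubseteq L_{j,1}$ (only for the second statement) or $X\sqsubseteq K_j\cup mP_8$. In the latter case $X$ is $Z_1$-free. If its copy in $L_{j,3}$ uses both the attachment vertex and the next vertex of the pendant path, then $X$ is a proper induced subgraph of $P_5$ other than $P_4$. Whether or not it does, $X\sqsubseteq K_j\cup P_3$. ∎

## 9. Proving the main results

*Proof of Theorem 1.* The "only if" parts are Propositions 18 and 19. We show the "if" parts. For a trivial pair, either the graphs are $P_4$-free or their clique number is bounded. For non-trivial pairs, note that every graph labelling a row is contained in some $K_i\vee P_4$. Items (1) and (2) then follow from Proposition 13.

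For items (3) and (4), the entries $L_{j,1}$ and "any graph" also follow from Proposition 13. The entries $K_j\cup K_2$ and $L_{j,2}$ follow from Proposition 15. Three kinds of entry remain. Let $G$ be a graph with a sufficiently large maximum clique $Q$.

Suppose that $G$ is $\{K_j\cup T,Z_1\}$-free. Its components containing a triangle are complete multipartite. The others are $\{T,K_3\}$-free, so they have bounded chromatic number. Hence $G$ is $\omega$-colourable.

Suppose that $G$ is $\{K_j\cup mP_8,K_n^-\}$-free. Any $8m$ vertices outside $Q$ are anticomplete to $j$ vertices of $Q$. So $G-Q$ is $mP_8$-free, and hence $P_{9m}$-free. By Lemma 8(1), $V(G)$ can be partitioned into at most $(9m)^{n-3}+1$ cluster sets. Since $K_j\cup mP_8\sqsubseteq L_{j,6}\cup mP_8$, Proposition 14 applies.

Suppose that $G$ is connected and $\{L_{j,6}\cup mP_8,D\}$-free. Then $G$ is $L_{j,9m+6}$-free, and we apply Lemma 8(2) and Proposition 14. ∎

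*Proof of Theorem 2.* Let $H$ be a linear forest whose components have at most eight vertices. Then $H\sqsubseteq mP_8$ for some $m$. So every $H$-free graph is $P_{9m}$-free and $(L_{2,6}\cup mP_8)$-free, and the bound follows from Lemma 8(1) and Proposition 14.

Any other graph $H$ contains a cycle, $K_{1,3}$ or $P_9$. Then $F$, $G_6$ or $G_7$, respectively, is $\{H,K_n^-\}$-free and satisfies $\chi>\max\{N,\omega\}$. Since $N$ is arbitrarily large, no constant $c$ exists. ∎

*Proof of Theorem 3.* Let $G$ be $\{P_t,K_n^-\}$-free. By Lemma 8(1), $V(G)$ can be partitioned into $r=t^{n-3}$ cluster sets, some possibly empty. Since $G$ is $L_{2,t}$-free, Corollary 10 gives a weak $c_0$-scheme for every two of them, where $c_0$ depends only on $t$ and $n$.

Let $S$ be the set of all marked vertices. It has at most $rc_0$ vertices in each cluster, so $\chi(G[S])\le r^2c_0$. In $G-S$, the weak schemes restrict to $c_0$-schemes without marked vertices. Lemma 16 now gives
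$$\chi(G)\le\max\{c^*,\omega(G)\}+r^2c_0\le\omega(G)+c^*+r^2c_0.$$

For the second statement, apply Lemma 17 $a$ times, starting from $K_N$. The clique number remains $N$, and the lower bound on $\chi$ grows by one each time. The value $p+1$ starts at $3$ and triples each time, so the resulting graph is $P_{3^{a+1}}$-free. ∎
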